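# THE CAREY–PHILLIPS–SUKOCHEV ESTIMATES VIA A TRACE INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof, with explicit constants, of both parts of the main theorem of Carey, Phillips and Sukochev on unbounded $p$-summable Fredholm modules. The theorem estimates $(|x|-|y|)z$ and $\phi(x)-\phi(y)$, where $\phi(\lambda)=\lambda(1+\lambda^2)^{-1/2}$, in a non-commutative $L_p$-space when $x-y$ is bounded. The proof uses one algebraic identity, Hölder's inequality, and the fact that a power of a product of two positive operators has non-negative trace.*

## 0. Introduction

This note is about the passage from unbounded to bounded Fredholm modules in Connes' non-commutative geometry [Co]. Throughout, $\mathcal M$ is a von Neumann algebra on a Hilbert space $\mathcal H$, with a faithful normal semifinite trace $\tau$. We write $L_p$ for $L_p(\mathcal M,\tau)$, $\|\cdot\|_p$ for its norm and $\|\cdot\|$ for the operator norm. Let $\mathcal A$ be a unital Banach $*$-algebra represented in $\mathcal M$.

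**Definition 0.1 (cf. [Co], [CPS]).** *Let $D_0$ be self-adjoint and affiliated with $\mathcal M$. The pair $(\mathcal M,D_0)$ is an **odd unbounded $p$-summable Breuer–Fredholm module** for $\mathcal A$ if*

*(1) $(\mathbf 1+D_0^2)^{-1/2}\in L_p$, and*

*(2) the elements $c\in\mathcal A$ which preserve $\operatorname{dom}D_0$ and have $[D_0,c]$ bounded form a dense $*$-subalgebra $\mathcal A_0$.*

*A self-adjoint unitary $F\in\mathcal M$ defines an **odd bounded** $p$-summable module if $\mathcal A_p=\{c\in\mathcal A:[F,c]\in L_p\}$ is a dense $*$-subalgebra.*

Put $\phi(\lambda)=\lambda(1+\lambda^2)^{-1/2}$ and $\operatorname{sgn}0=1$. Carey, Phillips and Sukochev [CPS] considered two questions.

*I. How far can a bounded perturbation of $D_0$ move $\phi(D_0)$, and a suitably weighted $|D_0|$, in the norm of $L_p$?*

*II. Is the bounded module defined by $\operatorname{sgn}D_0$ summable with the same exponent as $D_0$?*

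They answered *I* by first estimating weighted differences $(|x|-|y|)z$, and deduced *II*. Their proof rests on the $L_p$-boundedness of the Schur multiplier $(\lambda-\mu)/(\lambda+\mu)$, $\lambda,\mu>0$. This is due to Davies [Da] for Schatten classes, and was obtained in general in [DDPS] from the UMD property and transference. They also use two matrix reductions, several approximation arguments and a submajorization inequality for square roots.

Other routes are known for the statements about $\phi$ and $\operatorname{sgn}$. Schrohe, Walze and Warzecha [SWW] settled *II* for Schatten classes by an integral formula and an order inequality. Potapov and Sukochev [PS1] proved Lipschitz estimates for $\phi$ in symmetric operator spaces by double operator integrals.

The estimate with a general weight $z$ lies deeper, because it has no analogue in the operator norm (Remarks 3.1). The proofs of it known to us all pass through a theorem of Hilbert transform type. One can use Macaev's theorem on triangular truncation (see the account in [CPSZ]) or the UMD property. One can also use the theorem on Lipschitz functions of [PS2], whose shortened proof in [Sa] relies on the vector-valued Marcinkiewicz multiplier theorem.

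We prove the following directly from Hölder's inequality and the basic properties of the trace.

**Theorem 0.2 (cf. [CPS] Theorem 0.3).** *Let $1\le p<\infty$. Let $x,y$ be self-adjoint operators affiliated with $\mathcal M$ which differ by an element of $\mathcal M$.*

*(i) If $z=(\mathbf 1+x^2)^{-1/2}\in L_p$, then $(|x|-|y|)z$ and $\phi(x)-\phi(y)$ belong to $L_p$, and*
$$\|(|x|-|y|)z\|_p\le(2p+9)\,\|x-y\|\,\|z\|_p,\tag{0.1}$$
$$\|\phi(x)-\phi(y)\|_p\le(2p+8)\,\|x-y\|\,\|z\|_p.\tag{0.2}$$

*(ii) If $x,y$ are $\tau$-measurable and $0\le z\in L_p\cap\mathcal M$ commutes with $x$, then $(|x|-|y|)z\in L_p$ and (0.1) holds.*

This contains the whole of [CPS] Theorem 0.3. That theorem assumes $p>1$, has the larger factor $\max\{\|x-y\|^{1/2},\|x-y\|\}$ in (i), and assumes in (ii) that $z$ has support $\mathbf 1$. For $\phi$, linear dependence on $\|x-y\|$ and the case $p=1$ are already in [PS1]. Our contribution is the proof.

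**Corollary 0.3 (cf. [CPS] Corollary 0.4).** *Let $1\le p<\infty$. If $(\mathcal M,D_0)$ is an odd unbounded $p$-summable Breuer–Fredholm module for $\mathcal A$, then $(\mathcal M,\operatorname{sgn}D_0)$ is an odd bounded one.*

Both estimates reduce to bounding $mhz$ when $km+mh$ is bounded and $h,k\ge0$. The product $(mh)^*(km)=h\cdot m^*km$ has two positive factors, so the traces of its powers are non-negative. This gives the bound for $p=2,6,10,\dots$. Every smaller exponent then follows by factoring $z$, so neither interpolation nor duality is needed.

Expanding a power and absorbing the lower order terms is M. Riesz's device for conjugate functions [R]. Its operator version is familiar from the theory of Volterra operators [GK], where the trace of the power vanishes. Sharp comparisons of real and imaginary parts under spectral restrictions were recently obtained by Long [L], using much heavier tools. Our identity (2.2) is, for $\varepsilon=1$, an operator form of the divided difference formula in the proof of [PS1] Theorem 11. We have not found the positivity argument applied to this problem before.

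Section 1 contains the standard facts we use and the trace inequality. Section 2 proves Theorem 0.2, and Section 3 proves Corollary 0.3.

## 1. Preliminaries

We refer to [Ne] and [FK] for the following facts. The $\tau$-measurable operators form a $*$-algebra when sums and products are replaced by their closures. Two of them which agree on a dense subspace are equal, since their difference is closed and has dense kernel. For $1\le p<\infty$ the space $L_p$ is complete, $\|T^*\|_p=\|T\|_p$, and $\|uTv\|_p\le\|u\|\,\|T\|_p\|v\|$ for $u,v\in\mathcal M$. Hölder's inequality states that
$$\|T_1T_2\|_p\le\|T_1\|_q\|T_2\|_r,\qquad 1/p=1/q+1/r .$$
For $T\in L_1$ and $u\in\mathcal M$ we have $|\tau(T)|\le\|T\|_1$ and $\tau(uT)=\tau(Tu)$.

A bounded operator *commutes* with a self-adjoint operator if it commutes with its spectral projections. It then preserves the domain. If $0\le z\in L_p\cap\mathcal M$ commutes with projections $e_N\uparrow\mathbf 1$ in $\mathcal M$, normality of $\tau$ gives
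$$\|z(\mathbf 1-e_N)\|_p^p=\tau(z^p)-\tau(z^pe_N)\longrightarrow0.\tag{1.1}$$

**Lemma 1.1.** *Let $n$ be an odd positive integer and let $U,V\in L_{2n}$ satisfy $\tau\big((V^*U)^n\big)\ge0$. Then*
$$\|V\|_{2n}\le 2n\,\|U+V\|_{2n}.$$

**Proof.** Put $A=U+V$, $\alpha=\|A\|_{2n}$ and $\beta=\|V\|_{2n}$. We may assume $\beta>0$. Expand
$$(V^*U)^n=(V^*A-V^*V)^n .$$
Since $n$ is odd, the term without $A$ has trace $-\beta^{2n}$. For $j\ge1$ there are $\binom nj$ terms with $j$ factors $V^*A$. By Hölder's inequality, each has trace of modulus at most $(\alpha\beta)^j\beta^{2(n-j)}$. Therefore
$$0\le-\beta^{2n}+\big[(\alpha\beta+\beta^2)^n-\beta^{2n}\big],$$
that is, $2^{1/n}\beta\le\alpha+\beta$. Finally, $2^{1/n}-1\ge(\log2)/n\ge1/(2n)$. $\square$

## 2. Lipschitz and commutator estimates

We prove two propositions. The first contains all the analysis, and the second is an algebraic reduction to the first. Throughout, $1\le p<\infty$.

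**Proposition 2.1.** *Let $h,k$ be positive self-adjoint operators affiliated with $\mathcal M$. Let $m,g\in\mathcal M$ satisfy $m(\operatorname{dom}h)\subset\operatorname{dom}k$ and*
$$km+mh=g\quad\text{on }\operatorname{dom}h .$$
*If $0\le z\in L_p\cap\mathcal M$ commutes with $h$, then $mhz$ agrees on $\operatorname{dom}h$ with some $S\in L_p$, and*
$$\|S\|_p\le(p+4)\,\|g\|\,\|z\|_p.\tag{2.1}$$

**Proof.** Let $e_N$ be the spectral projection of $h$ for $[0,N]$. Suppose first that $z=ze_N$ for some $N$, and put $h_0=he_N\in\mathcal M$. Choose the odd integer $n$ with $p<2n\le p+4$, and set
$$\theta=p/(2n),\qquad w=z^\theta\in L_{2n}\cap\mathcal M .$$
Since $w=e_Nw$ maps $\mathcal H$ into $\operatorname{dom}h$, the operators
$$V=mhw=mwh_0,\qquad U=kmw=gw-V$$
are everywhere defined and lie in $L_{2n}\cap\mathcal M$.

The operator $P=(mw)^*U\in L_n\cap\mathcal M$ is positive, because $\langle P\xi,\xi\rangle=\langle k\,mw\xi,\,mw\xi\rangle\ge0$. As $V^*U=h_0P$, we have
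$$\tau\big((V^*U)^n\big)=\tau\big((h_0^{1/2}Ph_0^{1/2})^n\big)\ge0 .$$
Lemma 1.1 now gives
$$\|V\|_{2n}\le2n\,\|gw\|_{2n}\le(p+4)\,\|g\|\,\|z\|_p^{\theta}.$$
Put $r=p/(1-\theta)$, so that $1/p=1/(2n)+1/r$. Since $mhz=Vz^{1-\theta}$, Hölder's inequality yields
$$\|mhz\|_p\le\|V\|_{2n}\|z^{1-\theta}\|_r=\|V\|_{2n}\|z\|_p^{1-\theta}\le(p+4)\,\|g\|\,\|z\|_p .$$

For general $z$, apply this to the weights $ze_N$ and $z(e_M-e_N)$, $M>N$. By (1.1), the operators $mhze_N$ form a Cauchy sequence in $L_p$. Their limit $S$ satisfies (2.1), and $Se_N=mhze_N$ for every $N$. If $\xi\in\operatorname{dom}h$, then $e_N\xi\to\xi$ and
$$Se_N\xi=mze_Nh\xi\longrightarrow mzh\xi=mhz\xi .$$
Since $S$ is closed, $S\xi=mhz\xi$. $\square$

Theorem 0.2 needs only the case $c=\mathbf 1$ of the next result. General $c$ requires no extra work and gives Corollary 0.3.

**Proposition 2.2.** *Let $x,y$ be self-adjoint operators affiliated with $\mathcal M$. Let $a,c\in\mathcal M$ satisfy $c(\operatorname{dom}x)\subset\operatorname{dom}y$ and $yc-cx=a$ on $\operatorname{dom}x$.*

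*(i) If $0\le z\in L_p\cap\mathcal M$ commutes with $x$, then $(|y|c-c|x|)z$ agrees on $\operatorname{dom}x$ with an element of $L_p$ of norm at most $(2p+9)\|a\|\,\|z\|_p$.*

*(ii) If $z=(\mathbf 1+x^2)^{-1/2}\in L_p$, then $\phi(y)c-c\phi(x)\in L_p$, with norm at most $(2p+8)\|a\|\,\|z\|_p$.*

**Proof.** Take $\varepsilon=0$ for (i) and $\varepsilon=1$ for (ii). By the functional calculus, write
$$x+i\varepsilon=sh,\qquad y+i\varepsilon=tk,\qquad h=|x+i\varepsilon|,\quad k=|y+i\varepsilon|,$$
where $s,t\in\mathcal M$ are unitary functions of $x,y$ respectively. For $\varepsilon=0$ these are $\operatorname{sgn}x$ and $\operatorname{sgn}y$. Then $x-i\varepsilon=s^*h$ and $y-i\varepsilon=t^*k$. Also $\operatorname{dom}h=\operatorname{dom}x$ and $\operatorname{dom}k=\operatorname{dom}y$. Put
$$m=c-tcs^*\in\mathcal M ,$$
which maps $\operatorname{dom}x$ into $\operatorname{dom}y$.

On $\operatorname{dom}x$ we have $a=(y\mp i\varepsilon)c-c(x\mp i\varepsilon)$. Multiply the version with $-i\varepsilon$ on the left by $t$, and the version with $+i\varepsilon$ on the right by $s^*$. This gives
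$$ta=kc-tcs^*h,\qquad as^*=ktcs^*-ch .$$
Subtracting these equalities, and separately rearranging the first, we obtain on $\operatorname{dom}x$
$$km+mh=ta-as^*,\tag{2.2}$$
$$kc-ch=ta-mh.\tag{2.3}$$
By (2.2), Proposition 2.1 applies with $g=ta-as^*$, and $\|g\|\le2\|a\|$. So $mhz$ agrees on $\operatorname{dom}x$ with some $S\in L_p$ satisfying
$$\|S\|_p\le(2p+8)\,\|a\|\,\|z\|_p .$$

(i) Here $h=|x|$ and $k=|y|$. By (2.3), the required element is $taz-S$.

(ii) Here $z=h^{-1}$, so $S=m$. Since $2\phi(x)=s+s^*$ and $2\phi(y)=t+t^*$,
$$2\big(\phi(y)c-c\phi(x)\big)=(t^*c-cs^*)+(tc-cs)=t^*m-ms .$$
Hence $\|\phi(y)c-c\phi(x)\|_p\le\|m\|_p=\|S\|_p$. $\square$

**Proof of Theorem 0.2.** Apply Proposition 2.2 with $c=\mathbf 1$ and $a=y-x$. Its second part gives (0.2).

In case (ii) of the theorem, $(|x|-|y|)z$ is $\tau$-measurable by hypothesis. In case (i) it belongs to $\mathcal M$, because $z$ maps $\mathcal H$ into $\operatorname{dom}x=\operatorname{dom}y$ and both $xz$ and $yz=xz+az$ are bounded. In either case it agrees on the dense subspace $\operatorname{dom}x$ with the negative of the element of $L_p$ given by Proposition 2.2(i). The two are therefore equal, and (0.1) follows. $\square$

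## 3. Applications

**Proof of Corollary 0.3.** Put $F=\operatorname{sgn}D_0$. For real $\lambda$,
$$|\operatorname{sgn}\lambda-\phi(\lambda)|=1-|\phi(\lambda)|\le1-\phi(\lambda)^2\le(1+\lambda^2)^{-1/2},$$
so $F-\phi(D_0)\in L_p$. If $c\in\mathcal A_0$, then Proposition 2.2(ii) with $x=y=D_0$ shows that $[\phi(D_0),c]\in L_p$. Hence $[F,c]\in L_p$, and $\mathcal A_p$ contains the dense set $\mathcal A_0$. It is a $*$-subalgebra by the Leibniz rule and the equality $[F,c^*]=-[F,c]^*$. $\square$

**Remarks 3.1.** The constant in Theorem 0.2(ii) must tend to infinity with $p$. Indeed, for $d\times d$ matrices and $z=\mathbf 1$, a constant $K_p$ gives
$$\big\||x|-|y|\big\|\le K_p\,d^{1/p}\|x-y\| .$$
If $K_p$ stayed bounded along a sequence $p\to\infty$, the absolute value would be Lipschitz in the operator norm, uniformly in $d$. This is false [K].

For $\phi$ alone, [PS1] covers symmetric operator spaces which we do not treat. The proof in [CPS] also yields, for $1<p<\infty$, a version of (ii) with $\|(x-y)z\|_p$ on the right. That version is not part of their theorem and is not claimed here. It is the product $\|x-y\|\,\|z\|_p$ in the theorem that allows us to change the exponent by Hölder's inequality alone.

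## REFERENCES

[CPS] A.L. Carey, J. Phillips and F.A. Sukochev, *On unbounded $p$-summable Fredholm modules*, Adv. Math. **151** (2000), 140–163; arXiv:math/9908091.

[CPSZ] M. Caspers, D. Potapov, F. Sukochev and D. Zanin, *Weak type estimates for the absolute value mapping*, J. Operator Theory **73** (2015), 361–384.

[Co] A. Connes, *Noncommutative Geometry*, Academic Press (1994).

[Da] E.B. Davies, *Lipschitz continuity of functions of operators in the Schatten classes*, J. London Math. Soc. **37** (1988), 148–157.

[DDPS] P.G. Dodds, T.K. Dodds, B. de Pagter and F.A. Sukochev, *Lipschitz continuity of the absolute value and Riesz projections in symmetric operator spaces*, J. Funct. Anal. **148** (1997), 28–69.

[FK] T. Fack and H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. **123** (1986), 269–300.

[GK] I.C. Gohberg and M.G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Amer. Math. Soc. (1970).

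[K] T. Kato, *Continuity of the map $S\to|S|$ for linear operators*, Proc. Japan Acad. **49** (1973), 157–160.

[L] Z. Long, *Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections*, arXiv:2610.10158.

[Ne] E. Nelson, *Notes on non-commutative integration*, J. Funct. Anal. **15** (1974), 103–116.

[PS1] D. Potapov and F. Sukochev, *Unbounded Fredholm modules and double operator integrals*, J. Reine Angew. Math. **626** (2009), 159–185; arXiv:0808.2854.

[PS2] D. Potapov and F. Sukochev, *Operator-Lipschitz functions in Schatten–von Neumann classes*, Acta Math. **207** (2011), 375–389.

[R] M. Riesz, *Sur les fonctions conjuguées*, Math. Z. **27** (1928), 218–244.

[Sa] M. de la Salle, *A shorter proof of a result by Potapov and Sukochev on Lipschitz functions on $S^p$*, arXiv:0905.1055.

[SWW] E. Schrohe, M. Walze and J.-M. Warzecha, *Construction de triplets spectraux à partir de modules de Fredholm*, C. R. Acad. Sci. Paris Sér. I Math. **326** (1998), 1195–1199; arXiv:math/9805063.
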